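\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Coloring disks and dual-$ABAB$-free hypergraphs\\ with three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many colors does it take to color a finite family of disks so that every point lying in many of the disks lies in two disks of different colors? Two colors are known to be too few, and four are enough by the Four Color Theorem. We prove that the answer is three, although four colors are needed for coloring points with respect to disks. The proof reduces the problem to $ABAB$-free hypergraphs, whose duals we show to be $3$-colorable once every hyperedge has at least $125$ vertices. This also settles the question for pseudo-disks with a common point. For arbitrary pseudo-disks we show that four colors are necessary, which disproves a conjecture of Keszegh and P\'alv\"olgyi.
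\end{abstract}

\section{Introduction}

For a family of hypergraphs $\HH$, let $\chi_m(\HH)$ be the smallest $c$ with the following property: for some threshold $m$, every member of $\HH$ has a vertex coloring with $c$ colors in which no hyperedge of size at least $m$ is monochromatic.

Planar regions give rise to two kinds of hypergraphs. In a \emph{primal} hypergraph the vertices are finitely many points, and each region defines the hyperedge of the points that it contains. In a \emph{dual} hypergraph the vertices are the members of a finite family $\F$ of regions, and each point $p$ defines the hyperedge
\[
\F(p)=\{B\in\F : p\in B\},
\]
which we call the \emph{stack} of $p$. For a given kind of region we write $\chi_m$ for the primal parameter and $\chi^*_m$ for the dual one. The dual parameter comes from Pach's problem on decomposing multiple coverings: a $2$-coloring without monochromatic stacks splits a covering into two coverings. See the survey~\cite{survey} for the history.

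Disks are the basic example. Dam\'asdi and P\'alv\"olgyi~\cite{DP4} proved that $\chi_m=4$ for disks. In the dual setting, Smorodinsky~\cite{Smo} derived $\chi_m^*\le4$ from the Four Color Theorem, and Pach and P\'alv\"olgyi~\cite{PP} showed that $\chi_m^*\ge3$ already for unit disks. Whether three colors suffice goes back to Keszegh~\cite{K12} and has remained open, see~\cite{KP24}. Our main result is that they do.

\begin{thm}\label{thm:main}
There is an absolute constant $m_0$ such that every finite family of disks in the plane, of arbitrary radii, can be colored with three colors so that every point contained in at least $m_0$ of the disks is contained in two disks of different colors. Hence $\chi_m^*=3$ for disks.
\end{thm}

In the language of coverings this reads as follows.

\begin{corollary}\label{cor:cover}
Suppose that every point of a planar set lies in at least $m_0$, but only finitely many, members of a family of disks. Then the family can be split into three parts such that any two of the parts together cover the set.
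\end{corollary}

We also determine $\chi_m^*$ for the two topological relatives of disks. A family of compact Jordan regions is a family of \emph{pseudo-disks} if any two of them are disjoint, or touch in a single point, or have boundaries that meet in exactly two points, both proper crossings. The family is \emph{stabbed} if its members have a common point. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} proved that $\chi_m=3$ for stabbed pseudo-disks and raised the dual problem. Keszegh and P\'alv\"olgyi~\cite{KP24} showed that the answer to it is three or four, and asked which.

\begin{thm}\label{thm:stabbed}
Every finite family of stabbed pseudo-disks can be colored with three colors so that no stack of size at least $125$ is monochromatic. Hence $\chi^*_m=3$ for stabbed pseudo-disks.
\end{thm}

For arbitrary pseudo-disks four colors suffice~\cite{K20}, and it was conjectured in~\cite{KP19} that three suffice for large stacks. This is false, so Theorem~\ref{thm:main} really depends on the geometry of disks.

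\begin{thm}\label{thm:four}
For every $m$ there is a finite family of pseudo-disks such that in every $3$-coloring of the family some stack of size $m$ is monochromatic. Hence $\chi^*_m=4$ for pseudo-disks.
\end{thm}

The resulting picture is below, with the new values in bold.
\begin{center}
\begin{tabular}{l|ccc}
 & stabbed pseudo-disks & disks & pseudo-disks\\ \hline
coloring points, $\chi_m$ & 3 & 4 & 4\\
coloring regions, $\chi_m^*$ & \textbf{3} & \textbf{3} & \textbf{4}
\end{tabular}
\end{center}

Dam\'asdi and P\'alv\"olgyi~\cite{DP3} proved that three colors suffice for the translates of any planar convex body, with a threshold depending on the body. Their proof uses a strengthening of the Erd\H os--Sands--Sauer--Woodrow conjecture. Theorem~\ref{thm:stabbed} gives a different proof, with one threshold for all bodies.

\begin{corollary}\label{cor:translates}
For every planar convex body $K$, every finite point set can be colored with three colors so that no translate of $K$ containing at least $3101$ of the points is monochromatic.
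\end{corollary}

\paragraph{Dual-$ABAB$-free hypergraphs.}
Our upper bounds rest on the following notion from~\cite{KPaba}.

\begin{defi}
A family of subsets of a linearly ordered set is \emph{$ABAB$-free} if there are no members $A,B$ and elements $a_1<b_1<a_2<b_2$ with $a_1,a_2\in A\setminus B$ and $b_1,b_2\in B\setminus A$. A hypergraph is $ABAB$-free if its hyperedges have this property for some order of its vertices. The duals of these hypergraphs are called \emph{dual-$ABAB$-free}.
\end{defi}

\emph{Pseudo-parabolas} are graphs of continuous functions $\mathbb R\to\mathbb R$, any two of which meet at most twice. We use the following known equivalence.

\begin{thm}[\cite{AKP}]\label{thm:equiv}
For a finite hypergraph the following are equivalent: it is $ABAB$-free; it is a primal hypergraph of stabbed pseudo-disks; it can be realized by points and pseudo-parabolas, where the hyperedge of a curve consists of the points on or above it.
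\end{thm}

The combinatorial form of Theorem~\ref{thm:stabbed} is then the following. Here and below, a family may have repeated members.

\begin{thm}\label{thm:abab}
The members of every finite $ABAB$-free family of subsets of a finite set can be colored with three colors so that no stack of size at least $125$ is monochromatic.
\end{thm}

\paragraph{Further related work.}
The threshold in Theorem~\ref{thm:abab} cannot be lowered to $2$, since $K_4$ is dual-$ABAB$-free~\cite{RS,KP24}. For homothets of a triangle $\chi_m^*=2$~\cite{octants}, while $\chi_m^*\ge3$ for homothets of any other convex polygon~\cite{Kov}. The Local Lemma has long been used to split coverings by unit disks in which no point is covered too often, see~\cite{PP}. We use it to choose a \emph{forbidden} color for each set. Passing from forbidden colors to a proper coloring is the idea of the Union Lemma of~\cite{DP3}.

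\paragraph{Outline.}
Section~\ref{sec:abab} contains the proof of Theorem~\ref{thm:abab} and of its two consequences, Theorem~\ref{thm:stabbed} and Corollary~\ref{cor:translates}. The construction for Theorem~\ref{thm:four} is in Section~\ref{sec:four}. In Section~\ref{sec:disks} we split a family of disks into parts with a simple structure. In Section~\ref{sec:main} we describe each part by an $ABAB$-free family and deduce Theorem~\ref{thm:main}. Section~\ref{sec:concl} lists open problems.

\section{Coloring dual-$ABAB$-free hypergraphs}\label{sec:abab}

Throughout this section $\F$ is a finite $ABAB$-free family of subsets of $X=\{1,\dots,n\}$. Our first lemma is a relative of the lemma on unsplittable pairs in~\cite{AKP} and of the outerplanar supports in~\cite{RS}. We give a short direct proof, using a lexicographic order as in~\cite{KP24}.

\begin{lemma}\label{lem:ear}
If $n\ge3$, then there is an $i$ with $1<i<n$ such that every member of $\F$ that contains $i$ and some other element contains $i-1$ or $i+1$.
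\end{lemma}

\begin{proof}
Otherwise for each $1<i<n$ there is a $B_i\in\F$ with $i\in B_i$, $i\pm1\notin B_i$ and $|B_i|\ge2$. Call an interval $[a,b]$ with $b-a\ge2$ \emph{bad} if for every $a<j<b$ the set $B_j$ has an element of $[a,b]$ other than $j$. The interval $[1,n]$ is bad. Let $[a,b]$ be a shortest bad interval.

Say that a set $A$ precedes a different set $B$ if $\min(A\triangle B)\in A$. This is a linear order. Let $B_i$ be the last of the sets $B_j$, $a<j<b$, and let $t\ne i$ be an element of $B_i\cap[a,b]$ nearest to $i$. The interval $J$ with endpoints $i$ and $t$ has length at least $2$ and is shorter than $[a,b]$. If $j$ lies strictly inside $J$, then $j\in B_j\setminus B_i$, so $B_j$ precedes $B_i$. If $B_j$ contained neither $i$ nor $t$, then $\min(B_j\triangle B_i)<\min(i,t)<j<\max(i,t)$ would violate $ABAB$-freeness. Thus $J$ is bad, a contradiction.
\end{proof}

\begin{lemma}\label{lem:order}
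Suppose that the members of $\F$ are non-empty and that every stack has size at most $m$. Then there are a linear order of $\F$ and a graph on $\F$ such that intersecting members are adjacent, and for every $B\in\F$ the set $\Gamma(B)$ formed by $B$ and its earlier neighbors is a clique of size at most $3m$.
\end{lemma}

\begin{proof}
We use induction on $n$, requiring also that $\F(x)\cup\F(x')$ is a clique for consecutive $x,x'\in X$. For $n\le2$ take the complete graph and any order.

For $n\ge3$ take $i$ from Lemma~\ref{lem:ear}. Put aside the members equal to $\{i\}$ and apply induction to the restrictions of the other members to $X\setminus\{i\}$. Then $\F(i-1)\cup\F(i+1)$ is a clique, and it contains every member of $\F(i)$ that was not put aside. Append the members that were put aside to the end of the order, and join them to each other and to this clique. Now $\F(i-1)\cup\F(i)\cup\F(i+1)$ is a clique, and it contains $\Gamma(B)$ for every appended $B$.
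\end{proof}

We say that $B\in\F$ \emph{bridges} a pair $A,C\in\F$ if $B$ meets each of $A\setminus C$, $C\setminus A$ and $X\setminus(A\cup C)$. The next lemma is the reason why three colors are enough.

\begin{lemma}\label{lem:bridge}
If every stack has size at most $m$, then no pair is bridged by more than $12m$ members.
\end{lemma}

\begin{proof}
Suppose that more than $12m$ members bridge $A,C$. In each of them choose one element from each of $A\setminus C$, $C\setminus A$ and $X\setminus(A\cup C)$. Join two of these members if one contains a chosen element of the other. Any $s\ge1$ vertices of this graph span fewer than $3ms$ edges, so the graph is $6m$-colorable. Hence it has an independent set $B_1,B_2,B_3$. Let $a_i\in A\setminus C$, $c_i\in C\setminus A$ and $d_i\notin A\cup C$ be the elements chosen in $B_i$.

Place $X$ on a circle in its order. For $P,Q\in\F$, no chord with both ends in $P\setminus Q$ crosses a chord with both ends in $Q\setminus P$. Therefore the three triangles $a_ic_id_i$ are pairwise disjoint, and $A\setminus C$ and $C\setminus A$ lie on disjoint arcs. After renumbering, the points $a_1,a_2,a_3,c_3,c_2,c_1$ appear in this cyclic order, and $d_2$ lies on the arc $a_1a_2a_3$ or on the arc $c_3c_2c_1$. By symmetry assume the former. Then the chord $a_1a_3$, with ends in $A\setminus B_2$, crosses the chord $d_2c_2$, with ends in $B_2\setminus A$. This is a contradiction.
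\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abab}]
Let $m=125$. If two members are equal, we may remove one of them and give it at the end a color different from that of the other. So assume that the members are distinct, and realize $\F$ by points and pseudo-parabolas using Theorem~\ref{thm:equiv}. Move the points slightly up and then slightly sideways, so that the vertical line through a point contains no other point and no intersection of two curves. Discard the points that are above fewer than $m$ curves, and lower every other point until it is above exactly $m$ curves. The new family is $ABAB$-free in the left-to-right order and its stacks are subsets of the old ones, so it is enough to color it. We call it $\F$ again and discard its empty members. All stacks now have size $m$. Moreover,
\begin{equation}\label{eq:traces}
\text{a subfamily with $t$ members contains at most $t^2$ different stacks.}
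\end{equation}
Indeed, such a stack consists of the $m$ lowest curves of the subfamily on some vertical line, and these $t$ curves have at most $t(t-1)$ intersections.

\smallskip\noindent\emph{Parents.}
Take the order and the graph of Lemma~\ref{lem:order}. Let $B\in\F$, let $D_1,\dots,D_k$ be its earlier neighbors in increasing order, and put $B^\circ=B\cap(D_1\cup\dots\cup D_k)$. If $B^\circ$ is covered by at most two of the $D_i$, we call $B$ \emph{easy}, fix such a cover, and call its members the \emph{parents} of $B$.

Otherwise $B$ is \emph{hard}. In this case let $j$ be the least index such that none of the sets $B\cap D_1,\dots,B\cap D_j$ contains all the others. It exists because $B$ is hard, and $j\ge2$. Choose $A\in\{D_1,\dots,D_{j-1}\}$ that contains $B\cap D_1,\dots,B\cap D_{j-1}$. We make $A$ the only parent of $B$, and we \emph{charge} $B$ to each of $D_j,\dots,D_k$.

By the choice of $j$, neither of $B\cap A$ and $B\cap D_j$ contains the other. As $B$ is hard, $B\not\subseteq A\cup D_j$. So $B$ bridges $A,D_j$. If $B$ is charged to $D$, then $A,D_j\in\Gamma(D)$, because $\Gamma(B)$ is a clique. By Lemma~\ref{lem:bridge}, the number of members charged to any $D$ is at most $12m\binom{3m}2<54m^3$. Also, each member is charged to fewer than $3m$ members.

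\smallskip\noindent\emph{Forbidden colors.}
Call a stack \emph{unsafe} if it does not contain a member together with one of its parents. Let $\F(x)$ be unsafe, let $D$ be its first member, and let $B$ be any other member of it. Then $x\in B^\circ$ and $x$ lies in no parent of $B$. Hence $B$ is hard and its parent does not contain $B\cap D$, so $B$ is charged to $D$. By~\eqref{eq:traces}, at most $(54m^3)^2$ different unsafe stacks have $D$ as their first member.

Let $\mathcal E$ be the collection of sets obtained from the unsafe stacks by deleting the first member. Every set in $\mathcal E$ consists of $m-1$ hard members, and every hard member lies in at most $3m(54m^3)^2$ sets of $\mathcal E$. So every set of $\mathcal E$ meets at most $8748m^8$ sets of $\mathcal E$, itself included. Give each hard $B$ a label $\varphi(B)\in\{1,2,3\}$, uniformly and independently. A set of $\mathcal E$ misses some label with probability at most $3(2/3)^{m-1}$. For $m=125$ we have
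\[
3e\cdot 8748\,m^8<e^{50}<(3/2)^{m-1}.
\]
By the symmetric Local Lemma~\cite{EL,AS}, there is a labeling in which every set of $\mathcal E$ receives all three labels.

\smallskip\noindent\emph{The coloring.}
Color the members in increasing order with the colors $1,2,3$. An easy member avoids the colors of its at most two parents. A hard member $B$ avoids the color of its parent and the color $\varphi(B)$. A stack that contains a member and one of its parents is not monochromatic. An unsafe stack contains, for each color, a member that avoids this color, so it is not monochromatic either.
\end{proof}

To obtain Theorem~\ref{thm:stabbed}, choose one point for each stack and apply Theorems~\ref{thm:equiv} and~\ref{thm:abab}.

\begin{proof}[Proof of Corollary~\ref{cor:translates}]
Since $p\in K+v$ is equivalent to $v\in p-K$, it is enough to color a finite family of translates of an arbitrary convex body $K$ so that no stack of size at least $3101$ is monochromatic. Choose one point for each stack. Enlarge $K$ slightly to a strictly convex body without changing the stacks of these points. The translates are now pseudo-disks. By John's theorem we may assume, after an affine map, that $K$ lies between the disks of radii $1$ and $2$ about the origin. Group the translates $K+v$ according to the half-open unit grid cell that contains $v$. Each group is stabbed by the center of its cell, and we color it by Theorem~\ref{thm:stabbed}. A stack meets at most $25$ groups, and $3101>25\cdot124$.
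\end{proof}

\section{Pseudo-disks without a common point}\label{sec:four}

Without a common point Lemma~\ref{lem:bridge} fails, and the next construction exploits this. Its recursion on two parameters is in the spirit of the constructions for two colors in~\cite{concave,PP}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
A \emph{room of type $(a,b)$} is a closed region, identified with a rectangle by a homeomorphism, that meets exactly $a+b$ members of the current family, as follows. Each of $a$ \emph{lower} members occupies the part of the rectangle below a horizontal line, and each of $b$ \emph{upper} members occupies the part above a horizontal line. The lines are distinct and pass through the interior, and the lower lines are below the upper ones.

We \emph{furnish} a room as follows. In its uncovered middle strip place $m$ congruent round disks whose centers are distinct points of a horizontal line, so close to each other that the disks have a common point $z$. The highest and the lowest point of each disk lie outside the other disks. Add to each disk a thin vertical bar through its center that reaches below all lower lines and above all upper lines, and stays in the interior of the room. Call the resulting regions $E_1,\dots,E_m$. If the bars are thin enough, the boundary of $E_i$ crosses the boundary of every other $E_j$, and each of the $a+b$ lines, exactly twice. So we still have a family of pseudo-disks after adding the $E_i$.

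For each $i$ draw an arc $\gamma_i$ in the room. It starts in the lower tip of $E_i$, below all lower lines, and leaves $E_i$ downwards. It then turns left, passes under the other tips, runs upwards to the left of all the $E_j$, and ends above all upper lines. Symmetrically, draw an arc $\gamma_i'$ that starts in the upper tip of $E_i$, runs downwards on the right, and ends below all lower lines. These $2m$ arcs can be drawn pairwise disjoint and away from $z$. The arc $\gamma_i$ leaves $E_i$, then leaves the lower members one by one, then enters the upper members one by one, and meets nothing else. So a thin neighborhood of $\gamma_i$ is a room of type $(a+1,b)$ in which $E_i$ is the new lower member. Likewise, $\gamma'_i$ gives a room of type $(a,b+1)$ in which $E_i$ is the new upper member. We take these rooms inside the old room, pairwise disjoint and avoiding $z$.

Start with the empty family and a room of type $(0,0)$, and furnish every room that arises and has $a,b<m$. This process is finite. At its end, the stack of each point $z$ is still $\{E_1,\dots,E_m\}$.

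Color the family red, blue and green. We walk from room to room so that all lower members are red and all upper members are blue, beginning with the first room. If the regions $E_1,\dots,E_m$ that furnish the current room are all green, then the stack of $z$ is monochromatic. Otherwise some $E_i$ is red or blue, and we move to the room around $\gamma_i$ or $\gamma_i'$, respectively. If we never stop, we reach an unfurnished room with $a=m$ or $b=m$. A point on its bottom or top side, respectively, has a monochromatic stack of size $m$.
\end{proof}

\section{Properties of disks}\label{sec:disks}

Let $\F$ be a finite family of disks. We take the disks to be closed; for open disks, choose one point for each stack and shrink the disks slightly. We may also assume that
\begin{equation}\label{eq:nocont}
\text{no disk of $\F$ contains another disk of $\F$.}
\end{equation}
Indeed, we can first color the maximal disks, keeping one copy of each, and then color every other disk differently from a maximal disk containing it. No stack that contains one of these other disks is monochromatic.

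We write $o_B$ and $r_B$ for the center and the radius of a disk $B$, and $D(c,r)$ for the disk of radius $r$ about $c$. Let $\eps=10^{-8}$, and fix an integer $L$ with $\eps L\ge10$ and $(1+\eps)^L\ge1/\eps$.

\paragraph{Clusters and parts.}
For $B\in\F$, let $k$ be the integer for which $\rho=(1+\eps)^k$ satisfies $\rho\le r_B<(1+\eps)\rho$, and let $c=\eps\rho\,(i,j)$ be a point of $\eps\rho\,\mathbb Z^2$ nearest to $o_B$. The disks with the same $(i,j,k)$ form a \emph{cluster} $Y$. It has \emph{center} $c_Y=c$, \emph{size} $\rho_Y=\rho$ and \emph{neighborhood} $N_Y=D(c_Y,3\rho_Y)$. For $B\in Y$ we have $|o_B-c_Y|\le\eps\rho_Y$, and so
\[
D(c_Y,(1-\eps)\rho_Y)\subseteq B\subseteq D(c_Y,(1+2\eps)\rho_Y).
\]
The \emph{type} of $Y$ is $(i,j,k)$ modulo $L$. Two different clusters of the same type either have equal sizes and disjoint neighborhoods, or have sizes that differ by a factor of at least $1/\eps$.

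We call $Y$ \emph{sheltered} if some $P\in\F$ with $r_P\ge\rho_Y/\eps$ contains $D(c_Y,(1-2\eps)\rho_Y)$. Fix such a disk $P_Y$. By~\eqref{eq:nocont}, the distance between its center and $c_Y$ exceeds $(1/\eps-2)\rho_Y$. Let $u_Y$ be the unit vector pointing from the center of $P_Y$ to $c_Y$.

Divide the unit circle into $\lceil2\pi/\eps\rceil$ equal arcs, and partition $\F$ into \emph{parts} as follows. Each cluster that is not sheltered is a part by itself. The sheltered clusters that have a given type and whose vectors $u_Y$ lie in a given arc together form one \emph{sheltered part}.

\begin{lemma}\label{lem:parts}
Every stack meets at most $M=L^3(\lceil2\pi/\eps\rceil+9/\eps^2)$ parts.
\end{lemma}

\begin{proof}
There are at most $L^3\lceil2\pi/\eps\rceil$ sheltered parts. Fix a point $p$, and for $B\in\F(p)$ put $v_B=(p-o_B)/r_B$. Suppose that $A\in Y$ and $B\in Z$ contain $p$, where $Y\ne Z$ have the same type. Their neighborhoods meet, so we may assume that $\rho_Z\ge\rho_Y/\eps$. The homothety with center $p$ and ratio $r_A/r_B$ maps $B$ into itself, so $B\supseteq D(p-r_Av_B,r_A)$. If $|v_A-v_B|\le\eps$, it follows that
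\[
B\supseteq D(o_A,(1-\eps)r_A)\supseteq D(c_Y,(1-2\eps)\rho_Y),
\]
and $Y$ is sheltered. Hence disks from different unsheltered clusters of one type give points $v_B$ of the unit disk at mutual distances greater than $\eps$. There are at most $9/\eps^2$ such points.
\end{proof}

An unsheltered cluster is a stabbed family, so it remains to study sheltered parts. Fix a sheltered part $\PP$. From now on all clusters are clusters of $\PP$, although the disks $P_Y$ need not belong to $\PP$. Rotate the plane so that $|u_Y-(0,1)|\le\eps$ for all $Y$. We denote the coordinates of a point $q$ by $x(q)$ and $y(q)$, and call $y(q)$ its \emph{height}. In \emph{$Y$-coordinates} the origin is $c_Y$ and the unit of length is $\rho_Y$.

The main property of $\PP$ is that a small cluster can meet a large disk only near the top of that disk, where its boundary is almost horizontal.

\begin{lemma}\label{lem:top}
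Let $\rho_Y<\rho_Z$ and $N_Y\cap N_Z\ne\emptyset$. In $Z$-coordinates the following hold.
\begin{enumerate}
\item[(a)] Every point of $N_Y$ has height greater than $1-30\eps$.
\item[(b)] If $N_Y$ meets a disk of $Z$, then $|x|\le10^{-3}$ on $N_Y$.
\item[(c)] If $B\in Z$, $q\in B\cap N_Y$, $q'\in N_Y$ and $y(q)-y(q')\ge|x(q)-x(q')|/100$, then $q'\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diameter of $N_Y$ is at most $6\eps$, so $N_Y\subseteq D(0,4)$. The center of $P_Z$ is $-su_Z$ with $s>1/\eps-2$, and its radius is at least $s+1-2\eps$. If $|q|\le4$ and $y(q)\le1-24\eps$, then $\langle q,u_Z\rangle\le1-20\eps$. Since $36s\eps\ge16$, we get
\[
|q+su_Z|^2\le s^2+2s(1-20\eps)+16\le(s+1-2\eps)^2,
\]
so $q\in P_Z$. By~\eqref{eq:nocont}, $N_Y\not\subseteq P_Z$. Thus $N_Y$ has a point higher than $1-24\eps$, and (a) follows.

A point of a disk of $Z$ that is higher than $1-30\eps$ has
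\begin{equation}\label{eq:narrow}
|x|\le\sqrt{(1+2\eps)^2-(1-30\eps)^2}\le8\cdot10^{-4}.
\end{equation}
This gives (b). In (c), for every $z\in N_Y$ the vector $z-o_B$ has $|x|\le0.002$ and $y\ge1/2$, by (a) and (b). Hence $\langle z-o_B,q'-q\rangle\le0$, and the distance to $o_B$ does not increase as we move from $q$ to $q'$.
\end{proof}

By (a), and because clusters of equal size have disjoint neighborhoods,
\begin{equation}\label{eq:center}
c_Z\notin N_Y\quad\text{whenever $Z\ne Y$ and $\rho_Z\ge\rho_Y$.}
\end{equation}

Let $W=\{(x,y):\sqrt3\,|x|\le y\}$ be the wedge of vectors within angle $\pi/6$ of the upward direction, and let $W_Y=c_Y+W$.

\begin{lemma}\label{lem:mono}
If $B\in Y$, $q'\in W_Y$ and $B$ contains a point $q\in q'+W$, then $q'\in B$.
\end{lemma}

\begin{proof}
Use $Y$-coordinates. The claim is clear if $|q'|\le1/2$. Otherwise put $d=q-q'$. The vectors $q'$ and $d$ lie in $W$, so $\langle q',d\rangle\ge|q'||d|/2$. Hence $\langle q'-o_B,d\rangle\ge(1/4-\eps)|d|\ge0$, and so $|q'-o_B|\le|q-o_B|$.
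\end{proof}

\paragraph{Trajectories.}
Let $S_Y=W_Y\cap N_Y$, a closed convex sector. We let points move by the following rule. If the current position lies in $S_Y\setminus\{c_Y\}$ for some $Y$, take the smallest such cluster, which is unique, and move towards its center. Otherwise move vertically downwards.

The direction of motion always belongs to $-W$, so each center is visited at most once. Between two visits to centers, the direction changes only when the point enters a sector smaller than the one it is following, or enters a sector while following none. Thus the rule defines for every point $q$ an unbounded descending polygonal path with finitely many pieces, the \emph{trajectory} of $q$. Since the rule depends only on the position, two trajectories that meet coincide from there on.

\begin{lemma}\label{lem:descent}
Let $B\in Y$ and $q\in B\cap W_Y$. Then the trajectory of $q$ passes through $c_Y$ and stays in $B$ until then. If $y(q)\le1-30\eps$ in $Y$-coordinates, then $c_Y$ is the first center on this trajectory.
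\end{lemma}

\begin{proof}
Use $Y$-coordinates. If $y(q)\le1-30\eps$, then the segment $qc_Y$ lies in $S_Y$ and, by Lemma~\ref{lem:top}(a), avoids the neighborhoods of all smaller clusters. So the trajectory follows this segment, which by~\eqref{eq:center} contains no other center.

If $y(q)>1-30\eps$, then $q$ satisfies~\eqref{eq:narrow}. After descending by at most $32\eps$, the trajectory reaches a point $q'$ with $y(q')=1-30\eps$ and $|x(q')|\le10^{-3}$. Then $q'\in W_Y$, and $q'\in B$ by Lemma~\ref{lem:mono}, so the first case applies to $q'$.

Finally, every point $q''$ of the trajectory between $q$ and $c_Y$ satisfies $q''\in W_Y$ and $q\in q''+W$. So $q''\in B$ by Lemma~\ref{lem:mono}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We replace each disk $B\in\PP$ by a finite set $B^*$ of vertices, in such a way that the sets $B^*$ form an $ABAB$-free family and retain at least half of every stack. The trajectories will order the points that lie in the wedges from left to right. A point of a disk outside the wedge will be represented by a proxy on a side of the wedge.

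\subsection{The vertices and the sets $B^*$}

In $Y$-coordinates we use polar coordinates $(t,\alpha)$, where $\alpha\in(-\pi,\pi]$ is measured clockwise from the upward direction. Let $\bar\alpha$ be the point of $[-\pi/6,\pi/6]$ nearest to $\alpha$, and let
\[
\lambda(\alpha)=1-|\alpha-\bar\alpha|/100.
\]
For a disk $B$ containing $c_Y$, let $f_B(\alpha)=\max\{t:(t,\alpha)\in B\}$. If $B\in Y$ and $u$ is the unit vector of direction $\alpha$, then $f_B(\alpha)=\langle o_B,u\rangle+(r_B^2-|o_B|^2+\langle o_B,u\rangle^2)^{1/2}$. So $f_B\ge1-\eps$ and $|f_B'|\le2\eps$, which implies that
\begin{equation}\label{eq:decr}
\text{for $B\in Y$, the function $\lambda f_B$ increases on $(-\pi,-\pi/6]$ and decreases on $[\pi/6,\pi]$.}
\end{equation}

Let $Q$ be a set containing one point for each non-empty stack of $\PP$. Every vertex will have a \emph{location} in the plane. For each $p\in Q$ create a vertex located at $p$. Next, let $Y$ be the smallest cluster with a disk containing $p$. If $p\notin W_Y$, write $p=(t,\alpha)$ in $Y$-coordinates and create a second vertex, located at $(\lambda(\alpha)t,\bar\alpha)$. We call it a \emph{$Y$-proxy} with \emph{source} $p$ and \emph{angle} $\alpha$. It is located on a side of $W_Y$, at height less than $0.9$ in $Y$-coordinates.

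For $B\in Z$, let $B^*$ consist of the $Z$-proxies whose source lies in $B$, together with the vertices that are not $Z$-proxies and are located in $B\cap W_Z$. If a $Z$-proxy has source $(t,\alpha)\in B$, then $\lambda(\alpha)t\le\lambda(\alpha)f_B(\alpha)\le f_B(\bar\alpha)$ by~\eqref{eq:decr}. Hence
\begin{equation}\label{eq:located}
\text{for $B\in Z$, every vertex of $B^*$ is located in $B\cap W_Z$.}
\end{equation}

\begin{lemma}\label{lem:half}
For every $p\in Q$ there is a vertex $v$ such that $\{B\in\PP:v\in B^*\}$ is a subset of $\PP(p)$ of size at least $|\PP(p)|/2$.
\end{lemma}

\begin{proof}
Let $Y$ be the smallest cluster with a disk containing $p$. If $p\in B\in Z\ne Y$, then $p\in W_Z$ by Lemma~\ref{lem:top}(a) and (b). So the first vertex created for $p$ gives exactly $\PP(p)$ if $p\in W_Y$, and exactly $\PP(p)\setminus Y$ otherwise.

In the latter case let $v$ be the proxy with source $p=(t,\alpha)$, and let $q$ be its location. Among the disks of $Y$, it gives exactly $\PP(p)\cap Y$. It is therefore enough to show that $v\in B^*$ implies $p\in B$ also for $B\in Z\ne Y$. Here $q\in B\cap N_Y$, so $\rho_Z\ne\rho_Y$. As $y(q)<0.9$ in $Y$-coordinates, Lemma~\ref{lem:top}(a) shows that $Z$ is the larger cluster. Put $\delta=|\alpha|-\pi/6$. We have $\cos(\pi/6)-\cos\alpha\ge\delta/2$: for $\delta\le2\pi/3$ because $\sin\ge1/2$ on $[\pi/6,5\pi/6]$, and for larger $\delta$ because the left side is at least $\sqrt3$. Thus
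\[
y(q)-y(p)\ge t\delta\Bigl(\frac12-\frac1{100}\Bigr),\qquad |x(q)-x(p)|\le t\delta\Bigl(1+\frac1{100}\Bigr),
\]
and $p\in B$ by Lemma~\ref{lem:top}(c).
\end{proof}

\subsection{Ordering the vertices}

By the coordinates and the trajectory of a vertex we mean those of its location. Let $I_Y$ be the set of vertices whose trajectory passes through $c_Y$. They are all located in $W_Y$. By~\eqref{eq:located} and Lemma~\ref{lem:descent}, we have $B^*\subseteq I_Y$ for $B\in Y$, and $c_Y$ is the first center on the trajectory of every $Y$-proxy.

Suppose that $I_Y$ and $I_Z$ intersect, where $Y\ne Z$. The two centers are distinct by~\eqref{eq:center}, and one lies on the trajectory of the other. It follows that
\begin{equation}\label{eq:nested}
\text{if $c_Y$ is the higher center, then $I_Y\subseteq I_Z$ and $I_Y$ contains no $Z$-proxy.}
\end{equation}

\begin{lemma}\label{lem:linear}
The vertices have a linear order $\prec$ with the following properties.
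\begin{enumerate}
\item[(i)] If $v\prec w$, then $\sqrt3\,(x(v)-x(w))\le|y(v)-y(w)|$.
\item[(ii)] Every $I_Y$ is an interval.
\item[(iii)] Every $I_Y$ begins with the $Y$-proxies of negative angle and ends with the $Y$-proxies of positive angle, both listed by increasing angle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the finite set of heights of all vertices and centers. For a vertex or a center, list the $x$-coordinates of its trajectory at those heights of $T$ that it attains, from the bottom up. Order the vertices lexicographically by these lists, with a list preceding its extensions and with ties broken arbitrarily. The set $I_Y$ consists of the vertices whose list begins with the list of $c_Y$, so (ii) holds.

Let $v\prec w$ and $h=\min(y(v),y(w))$. At height $h$ the trajectory of $v$ is not to the right of that of $w$. Otherwise it would be strictly to the left at some lower height, where the lists first differ, and the trajectories would meet in between without coinciding below. As both trajectories move in directions from $-W$, property (i) follows.

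Now for each $Y$ move the $Y$-proxies to the ends of $I_Y$ as (iii) requires. By~\eqref{eq:nested}, these moves preserve (ii), and the moves for one cluster do not spoil (iii) for another. They also preserve (i). Indeed, its inequality holds whenever $v$ is on the left side of $W_Y$ and $w$ is in $W_Y$, and whenever $v$ is in $W_Y$ and $w$ is on its right side.
\end{proof}

\subsection{The sets $B^*$ are $ABAB$-free}

\begin{proposition}\label{prop:free}
The family $\{B^*:B\in\PP\}$ is $ABAB$-free in the order $\prec$.
\end{proposition}

\begin{proof}
Let $A\in Y$ and $B\in Z$ with $\rho_Y\le\rho_Z$, and suppose that four vertices alternate between $A^*\setminus B^*$ and $B^*\setminus A^*$, starting with either set.

We first show that $c_Y\in B\cap W_Z$. This is clear for $Y=Z$, so let $Y\ne Z$. By Lemma~\ref{lem:linear}(ii) there are $a\in A^*\cap I_Z$ and $b\in B^*\cap I_Y$. The trajectories of $a$ and $b$ pass through both centers. The trajectory of $a$ stays in $A$ until $c_Y$, and $c_Z\notin A$ by~\eqref{eq:center}, so $c_Y$ is the higher center. The trajectory of $b$ therefore reaches $c_Y$ before $c_Z$, while it is still in $B$ and in $W_Z$. This proves the claim. It follows that $W_Y\subseteq W_Z$, and by~\eqref{eq:nested} the set $I_Y$ contains no $Z$-proxy if $Y\ne Z$.

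From now on use $Y$-coordinates. For $v\in I_Y$ let $t(v)$ be the distance of its location from $c_Y$. Let $\alpha(v)$ be the angle of $v$ if it is a $Y$-proxy, and the polar angle of its location otherwise (zero if the location is $c_Y$). Put
\[
F_A(\alpha)=\lambda(\alpha)f_A(\alpha),\qquad
F_B(\alpha)=\begin{cases}\lambda(\alpha)f_B(\alpha)&\text{if }Z=Y,\\ f_B(\bar\alpha)&\text{if }Z\ne Y.\end{cases}
\]
By the definition of $A^*$ and $B^*$ and the previous paragraph, every $v\in I_Y$ satisfies
\begin{equation}\label{eq:member}
v\in A^*\iff t(v)\le F_A(\alpha(v)),\qquad v\in B^*\iff t(v)\le F_B(\alpha(v)).
\end{equation}

Let $v\prec w$ be vertices of $I_Y$, one in $A^*\setminus B^*$ and the other in $B^*\setminus A^*$. We claim that $\alpha(v)\le\alpha(w)$. If one of them is a $Y$-proxy, this is Lemma~\ref{lem:linear}(iii). Otherwise one is located in $A\setminus B$ and the other in $B\setminus A$, both in $W_Y\subseteq W_Z$. By Lemma~\ref{lem:mono}, applied to $A$ and to $B$, the difference of their locations is in neither $W$ nor $-W$. With Lemma~\ref{lem:linear}(i) this gives $\sqrt3\,(x(w)-x(v))>|y(w)-y(v)|$. So from $v$ to $w$ the quantity $y+\sqrt3\,x$ increases and $y-\sqrt3\,x$ decreases. These quantities are twice the distances from the left and the right side of $W_Y$, so the polar angle increases, as claimed.

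Suppose that $Y=Z$. Then all four alternating vertices lie in $I_Y$. By~\eqref{eq:member} and the claim, $f_A-f_B$ takes alternating signs at four increasing angles. So the distinct circles $\partial A$ and $\partial B$ have three common points, which is impossible.

Suppose that $Y\ne Z$. Among the four vertices there are $a\prec b\prec a'$ with $a,a'\in A^*\setminus B^*$ and $b\in B^*\setminus A^*$, and all three lie in the interval $I_Y$. By~\eqref{eq:member} and the claim, the set
\[
J=\{\alpha\in(-\pi,\pi]:F_A(\alpha)>F_B(\alpha)\}
\]
is not an interval. On the other hand, the angles with $f_A>f_B$ are those of the arc $\partial A\setminus B$. This arc misses the point of $\partial A$ straight below $c_Y$, by Lemma~\ref{lem:top}(c) with $q=c_Y$. So these angles form an interval, and hence so does $J\cap[-\pi/6,\pi/6]$. On each side of $[-\pi/6,\pi/6]$ the function $F_B$ is constant, while $F_A$ decreases as $|\alpha|$ grows, by~\eqref{eq:decr}. So together with any $\alpha$, the set $J$ contains the closed interval between $\alpha$ and $\bar\alpha$. Thus $J$ is an interval, a contradiction.
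\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~\eqref{eq:nocont} and color each part separately. An unsheltered cluster is a family of stabbed pseudo-disks, and we color it by Theorem~\ref{thm:stabbed}. For a sheltered part $\PP$, color the sets $B^*$ by Proposition~\ref{prop:free} and Theorem~\ref{thm:abab}, and give each disk $B$ the color of $B^*$. By Lemma~\ref{lem:half}, no stack of $\PP$ of size at least $250$ is monochromatic. By Lemma~\ref{lem:parts}, a point that lies in at least $m_0=250M$ disks lies in at least $250$ disks of one part, so its stack is not monochromatic. The lower bound $\chi_m^*\ge3$ is the result of~\cite{PP}.
\end{proof}

Corollary~\ref{cor:cover} follows by compactness. Each point of the covered set imposes a condition on the colors of finitely many disks, and by Theorem~\ref{thm:main} any finitely many of these conditions can be met together.

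\section{Conclusions}\label{sec:concl}

We have determined $\chi^*_m$ for disks, for stabbed pseudo-disks and for pseudo-disks. We made no attempt to optimize the thresholds. The best threshold in Theorem~\ref{thm:abab} lies between $3$ and $125$, and our value of $m_0$ is enormous.

It is natural to ask whether $\chi_m^*\le3$ for the homothets of every planar convex body. Lemma~\ref{lem:top} uses that a disk almost contained in a much larger disk sticks out of it only near one point. A polygon may stick out along a whole side, so our proof does not cover this case. Theorem~\ref{thm:four} shows that a positive answer would have to use more than the pseudo-disk property.

\end{document}
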